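\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\def\K{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\W{\mathrm{W}}
\def\im{\mathrm{i}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{The boundary of the cone of roots of Steiner polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cone of roots of relative Steiner polynomials in every
dimension $n\geq3$. Up to scaling, a Steiner polynomial with a non-real root
on the boundary of this cone is a truncation of $(1+z)^n$, which proves a
conjecture of Henk, Hern\'andez Cifre and Saor\'in. We show further that the
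truncation is always central, and that its length is one of two consecutive
integers. The angle between the cone and the positive real axis is
asymptotic to $\tau/\sqrt n$, where $\tau\approx5.154$ is an explicit
constant, and we also find the next, oscillating, term.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K^n$ denote the family of non-empty compact convex subsets of $\R^n$.
For $K,E\in\K^n$, the {\em relative Steiner polynomial}
\[
f_{K;E}(z)=\sum_{l=0}^n\binom nl\W_l(K;E)\,z^l
\]
is defined by $f_{K;E}(\lambda)=\vol(K+\lambda E)$ for $\lambda\geq0$. We
always assume $\dim(K+E)=n$, so that $f_{K;E}\neq0$. The relative
quermassintegrals $\W_l(K;E)$ are positive for $n-\dim K\leq l\leq\dim E$
and zero otherwise, and they satisfy the Aleksandrov-Fenchel inequalities
\begin{equation}\label{e:AF}
\W_l(K;E)^2\geq\W_{l-1}(K;E)\W_{l+1}(K;E),\qquad 1\leq l\leq n-1;
\end{equation}
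see \cite{Sch}. Let $\cR(n)$ be the set of all roots of these polynomials in
the closed upper half-plane. Henk and Hern\'andez Cifre \cite{HHC} proved
that $\cR(n)$ is a convex cone containing the non-positive real axis. Henk,
Hern\'andez Cifre and Saor\'in showed that these cones are closed, strictly
nested, and exhaust the half-plane apart from the positive real axis. In
terms of angles, this reads as follows.

\begin{theorem}[{\cite[Theorems 1.1--1.4]{HHS}}]\label{t:known}
There are numbers $\pi=\theta_2>\theta_3>\theta_4>\cdots$, tending to $0$,
such that $\cR(n)=\{re^{\im t}:r\geq0,\ \theta_n\leq t\leq\pi\}$.
\end{theorem}

For $n\geq3$, one calls $(K,E)$ a {\em boundary-pair} if $f_{K;E}$ has a
non-zero root of argument $\theta_n$. It is known that $\theta_3=5\pi/6$
\cite{HHC}, that $\theta_4=3\pi/4$, that $\theta_n>\pi/2$ exactly for
$n\leq9$, and that a boundary-pair gives equality in at least one of the
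inequalities \eqref{e:AF} \cite{HHS}. On the basis of numerical experiments,
it was conjectured in \cite[Conjecture~1.1]{HHS} that for $n\geq5$ one of
the truncated binomial polynomials
\[
P^n_{j,k}(z)=\sum_{l=j}^k\binom nl z^l,\qquad\text{with }0<j<k<n,
\]
has a root of argument $\theta_n$. The analogous cones for log-convex
coefficients have been determined in all dimensions \cite{HTY}, and the roots
of the one-sided truncations $P^n_{0,k}$ are studied in \cite{JN,O}. We do
not know of an earlier determination of $\theta_n$ for any $n\geq5$, or of
its asymptotics.

Our first result says that only truncated binomial polynomials reach the
boundary.

\begin{theorem}\label{t:binomial}
Let $n\geq3$, let $(K,E)$ be a boundary-pair, and put $j=n-\dim K$,
$k=\dim E$. Then $f_{K;E}(z)=c\,P^n_{j,k}(\rho z)$ for some $c,\rho>0$.
\end{theorem}

The second one identifies the truncation.

\begin{theorem}\label{t:central}
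In Theorem \ref{t:binomial} we have $|j+k-n|\leq1$, i.e., the dimensions of
$K$ and $E$ differ by at most one. If $n\geq5$, then moreover $0<j<k<n$ and
\begin{equation}\label{e:length}
\Bigl|\,k-j+1-\frac{3\pi}{\theta_n}\Bigr|<1.
\end{equation}
\end{theorem}

Together, these theorems prove the conjecture. To state what they give for
the cone, let $Q^n_M$ be the {\em central truncation} with $M$ terms, that
is, the polynomial $P^n_{j,k}$ with $k-j+1=M$ and $j+k\in\{n,n+1\}$.

\begin{corollary}\label{c:cone}
Let $n\geq3$. Then $\theta_n$ is the least positive argument of a root of
the polynomials $Q^n_3,\dots,Q^n_n$. A pair $(K,E)$ is a boundary-pair if
and only if $f_{K;E}(z)$ or $f_{E;K}(z)$ equals $c\,Q^n_M(\rho z)$, with
$c,\rho>0$ and an index $M$ which attains this minimum. For $n\geq5$ at most
two, consecutive, indices attain it, and every boundary-pair gives equality
in exactly $n-3$ of the inequalities \eqref{e:AF}.
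\end{corollary}

For example, $\theta_5=2\pi/3$. In general, the angles computed numerically
in \cite[Table~1]{HHS}, which were upper bounds for $\theta_n$, are its true
values up to rounding.

Our last result describes the cones in high dimensions. Let $\tau$ be the
unique positive solution of
\begin{equation}\label{e:tau}
\int_0^{3\pi/2}e^{-2u^2/\tau^2}\cos u\,du=0,\qquad\text{and let}\quad
\kappa=\frac12+\frac{\tau^2}{24}-\frac{3\pi^2}{2\tau^2}.
\end{equation}
Numerically, $\tau\approx5.154$ and $\kappa\approx1.05$; these values are not
used in the proofs.

\begin{theorem}\label{t:asymptotic}
Let $x_n=3\pi\sqrt n/\tau$, and let $d_n$ be the distance from $x_n$ to the
nearest integer. Then
\[
\frac{\tau^2}{\theta_n^2}=n+\kappa-d_n^2+O(n^{-1/2});
\]
in particular, $\theta_n=\tau n^{-1/2}+O(n^{-3/2})$. Every index $M$ which
attains the minimum in Corollary \ref{c:cone} satisfies
$|M-x_n|\leq\frac12+O(n^{-1/2})$.
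\end{theorem}

Hence, in all but $O(\sqrt X)$ of the dimensions $n\leq X$, the extremal
index is unique and is the integer nearest to $x_n$. In the remaining large
dimensions one has to compare the two integers next to $x_n$; we do not
decide whether they can ever tie. By Lemma \ref{l:char} below, our results
also give the optimal zero-free sector for polynomials with ultra-logconcave
coefficients and no internal zeros, i.e., for the bivariate Lorentzian
polynomials of \cite{BH}.

The reduction to log-affine sequences in Theorem \ref{t:binomial} is in the
spirit of the localization method of Fradelizi and Gu\'edon \cite{FG} and of
its discrete versions \cite{JMNS,MM}. A complex root imposes two real
constraints, however, and with two constraints that method allows two
log-affine pieces. We exclude the second piece by a second variation.

Section \ref{s:prelim} collects the tools. Theorem \ref{t:binomial} is proved
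in Section \ref{s:boundary}, Theorem \ref{t:central} and Corollary
\ref{c:cone} in Section \ref{s:central}, and Theorem \ref{t:asymptotic} in
Section \ref{s:high}.

\section{Steiner polynomials and their argument}\label{s:prelim}

From now on $n\geq3$ and $\theta=\theta_n\in(0,\pi)$. Apart from Theorem
\ref{t:known}, the only input from geometry is the following
characterization, which goes back to Shephard \cite{She}.

\begin{lemma}[{\cite[Lemma 2.1]{HHS}}]\label{l:char}
A real polynomial $\sum_{l=0}^n\binom nlW_lz^l$ is an $n$-dimensional Steiner
polynomial if and only if there are $j\leq k$ such that $W_l>0$ for
$j\leq l\leq k$, $W_l=0$ otherwise, and $W_l^2\geq W_{l-1}W_{l+1}$ for
$j<l<k$.
\end{lemma}

In particular, all $P^n_{j,k}$ are Steiner polynomials. If $f$ is one, then so
are $cf(\rho z)$, for $c,\rho>0$, and $z^nf(1/z)$, and the non-zero roots of
these polynomials have the same arguments as those of $f$. The last operation
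exchanges $K$ and $E$, and replaces $(j,k)$ by $(n-k,n-j)$. If $f$ is not
constant, then $f'$ is an $(n-1)$-dimensional Steiner polynomial. Since
$\theta_{n-1}>\theta_n$, it follows that
\begin{equation}\label{e:simple}
\text{every root of $f$ of argument $\theta$ is simple.}
\end{equation}

Let $f=\sum_{l=j}^ka_lz^l$, $a_l>0$, be a Steiner polynomial. Then $f(e^w)$
has no zeros in the strip $|\Imag w|<\theta$. We write $A_f(w)$ for the
continuous argument of $f(e^w)$ in this strip which vanishes on $\R$. It
extends continuously to the boundary points at which $f(e^w)\neq0$. Looking
at the dominant term of $f$, we get for $|t|\leq\theta$ that
\begin{equation}\label{e:limits}
\lim_{\lambda\to-\infty}A_f(\lambda+\im t)=jt,\qquad
\lim_{\lambda\to+\infty}A_f(\lambda+\im t)=kt.
\end{equation}
For $P=P^n_{j,k}$ and real $\lambda,t,\xi$ we put
\[
C_{j,k}(\lambda;t,\xi)=\sum_{l=j}^k\binom nle^{\lambda l}\cos t(l-\xi)
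=\Real\bigl(e^{-\im t\xi}P(e^{\lambda+\im t})\bigr).
\]

\begin{lemma}\label{l:winding}
If $0<t\leq\theta$ and $j<\xi<k$, then $C_{j,k}(\lambda;t,\xi)\geq0$ for some
$\lambda\in\R$.
\end{lemma}

\begin{proof}
Otherwise $A_P(\lambda+\im t)-t\xi$ is a continuous function of
$\lambda\in\R$ with negative cosine. But by \eqref{e:limits} it changes
sign, and so it vanishes somewhere.
\end{proof}

\section{On the boundary-pairs}\label{s:boundary}

Throughout this section $f=\sum_{l=j}^ka_lz^l$, with $a_l=\binom nlW_l>0$, is
the Steiner polynomial of a boundary-pair. After rescaling $z$ we may assume
that $f(\gamma)=0$ for $\gamma=e^{\im\theta}$. As $\gamma$ is not real,
$k\geq j+2$. By \eqref{e:simple} we can define
\[
\zeta_l=\frac{\gamma^{l}}{\gamma f'(\gamma)}\quad(l\in\Z),\qquad
\Lambda(u)=\sum_{l=j}^ka_l\zeta_lu_l
\]
for real sequences $u=(u_j,\dots,u_k)$. We denote a sequence by its $l$-th
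term, so that $\Lambda(1)=0$ and $\Lambda(l)=1$. Let
$\Delta^2u_m=u_{m-1}-2u_m+u_{m+1}$, $x_+=\max\{x,0\}$, and
\[
G_m=\Imag\Lambda\bigl((l-m)_+\bigr),\qquad j<m<k.
\]
Every $u$ differs from $\sum_{j<m<k}\Delta^2u_m\,(l-m)_+$ by an affine
sequence, and $\Lambda$ is real on affine sequences. Hence
\begin{equation}\label{e:green}
\Imag\Lambda(u)=\sum_{j<m<k}G_m\,\Delta^2u_m.
\end{equation}
Applying this to the indicators of $j$ and $k$ gives
\begin{equation}\label{e:ends}
G_{j+1}=a_j\Imag\zeta_j,\qquad G_{k-1}=a_k\Imag\zeta_k.
\end{equation}
The $G_m$ are not all zero, since otherwise \eqref{e:green} would make both
$\zeta_j$ and $\zeta_{j+1}=\gamma\zeta_j$ real.

If $f_s$ is an analytic family of polynomials with $f_0=f$, then by
\eqref{e:simple} there is an analytic function $w(s)$, for small $|s|$, with
$w(0)=\im\theta$ and $f_s(e^{w(s)})=0$. By the minimality of $\theta$,
\begin{equation}\label{e:minimal}
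\Imag w(s)\geq\theta\quad\text{whenever $f_s$ is a Steiner polynomial.}
\end{equation}
We use two families. For $f_s=\sum_la_le^{su_l}z^l$, implicit differentiation
yields
\begin{equation}\label{e:var1}
w'(0)=-\Lambda(u),\qquad\text{and}\qquad
w''(0)=-\Lambda(u^2)\ \text{ if }\Lambda(u)=0.
\end{equation}
For $f_s=f+sz^m$, differentiating $\sum_la_le^{(l-m)w(s)}=-s$ twice yields
\begin{equation}\label{e:var2}
w'(0)=-\zeta_m,\qquad w''(0)=-\zeta_m^2\,\Lambda\bigl((l-m)^2\bigr).
\end{equation}

\begin{lemma}\label{l:signs}
\begin{enumerate}
\item[i)] $G_m\geq0$ for $j<m<k$, and $G_m=0$ if $W_m^2>W_{m-1}W_{m+1}$.
\item[ii)] $\Imag\zeta_j>0$ and $\Imag\zeta_k>0$. Moreover,
$\Imag\zeta_{j-1}<0$ if $j>0$, and $\Imag\zeta_{k+1}<0$ if $k<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Take the first family with $u_l=-(l-m)_+$, so that $\Imag w'(0)=G_m$. By
Lemma \ref{l:char}, $f_s$ is a Steiner polynomial for $s\geq0$, and also for
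small $s<0$ if $W_m^2>W_{m-1}W_{m+1}$. Now apply \eqref{e:minimal}.

ii) By Lemma \ref{l:char}, $f+sz^m$ is a Steiner polynomial for small $s\leq0$
if $m\in\{j,k\}$, and for small $s\geq0$ if $m\in\{j-1,k+1\}\cap[0,n]$. So
\eqref{e:minimal} and \eqref{e:var2} give the four inequalities in their weak
form. If $\zeta_m$ were real for one of these $m$, then $\Imag w'(0)=0$, while
\eqref{e:green} and i) give
\[
\Imag w''(0)=-2\zeta_m^2\sum_{j<l<k}G_l<0.
\]
This contradicts \eqref{e:minimal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:binomial}]
We have to show that $W_m^2=W_{m-1}W_{m+1}$ for $j<m<k$. Suppose that the
inequality is strict for some $m$. Then $G_m=0$, so the number
$\sigma=\Lambda((l-m)_+)$ is real. By \eqref{e:ends} and Lemma \ref{l:signs},
$G_{j+1}$ and $G_{k-1}$ are positive, and hence $j+1<m<k-1$. Let
\[
u_l=(l-m)_+-\sigma(l-m).
\]
Then $\Lambda(u)=0$. Since $\Delta^2u$ vanishes except at $m$, the polynomial
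$\sum_la_le^{su_l}z^l$ is a Steiner polynomial for small $|s|$. The second
difference of $u^2$ equals $2\sigma^2$ to the left of $m$ and $2(1-\sigma)^2$
to the right of $m$. So \eqref{e:var1}, \eqref{e:green} and $G_m=0$ give
$w'(0)=0$ and
\[
\Imag w''(0)\leq-2\sigma^2G_{j+1}-2(1-\sigma)^2G_{k-1}<0,
\]
contradicting \eqref{e:minimal}.
\end{proof}

The remaining proofs use only the following consequence of Lemma
\ref{l:signs}. It should be compared with Lemma \ref{l:winding}.

\begin{proposition}\label{p:xi}
For the indices $j,k$ of a boundary-pair there is $\xi\in\R$ such that
\begin{enumerate}
\item[i)] $\theta(\xi-j)$ and $\theta(k-\xi)$ lie in $(\pi/2,3\pi/2)$;
\item[ii)] $\theta(\xi-j+1)>3\pi/2$ if $j>0$, and $\theta(k+1-\xi)>3\pi/2$ if
$k<n$;
\item[iii)] $C_{j,k}(\lambda;\theta,\xi)\leq0$ for all $\lambda\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi_j\in(0,\pi)$ be the argument of $\zeta_j$, and define $\xi$ by
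$\psi_j=3\pi/2+\theta(j-\xi)$. Then $\psi_l=3\pi/2+\theta(l-\xi)$ is an
argument of $\zeta_l$ for every $l$. Let $F(w)=f(e^w)/(\gamma f'(\gamma))$.
For real $\lambda\neq0$ the sequence $e^{\lambda l}$ is strictly convex, and
so \eqref{e:green} gives
\[
-|\zeta_0|\sum_{l=j}^ka_le^{\lambda l}\cos\theta(l-\xi)
=\Imag F(\lambda+\im\theta)=\Imag\Lambda(e^{\lambda l})>0.
\]
In view of Theorem \ref{t:binomial}, this proves iii).

The function $B=A_f-j\theta+\psi_j$ is a continuous argument of $F$. By
\eqref{e:limits}, $B(\lambda+\im\theta)$ tends to $\psi_j$ as
$\lambda\to-\infty$ and to $\psi_k$ as $\lambda\to+\infty$. Its sine is
positive for $\lambda\neq0$, so it lies in $(0,\pi)$ for $\lambda<0$. Near
$\im\theta$ we have $F(w)=(w-\im\theta)(1+o(1))$. Therefore $B$ tends to $\pi$
as $\lambda\to0^-$, and it increases by $\pi+o(1)$ along a small half-circle
passing below $\im\theta$. Thus $B(\lambda+\im\theta)\in(2\pi,3\pi)$ for
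$\lambda>0$. As $\sin\psi_k>0$, we get $\psi_k\in(2\pi,3\pi)$, which proves i).

Finally, $\theta<\pi$ implies $\psi_{j-1}\in(-\pi,\pi)$ and
$\psi_{k+1}\in(2\pi,4\pi)$. So Lemma \ref{l:signs}~ii) gives $\psi_{j-1}<0$ if
$j>0$, and $\psi_{k+1}>3\pi$ if $k<n$. This is ii).
\end{proof}

\section{On the position of the extremal truncation}\label{s:central}

The idea is to move a non-central truncation one step towards the centre and
to show that it then has a root of argument less than $\theta$. The main
comparison pairs each index with its mirror image, as in two-point
symmetrization.

\begin{lemma}\label{l:shift}
Let $j,k,\xi$ be as in Proposition \ref{p:xi} and suppose that $j+k\geq n+2$.
Put $H=(n+1)/2$, $\eta=\xi-H$ and $q=\pi/(2\theta)$. Then
\begin{equation}\label{e:xi}
\xi>\frac{j+k-1}{2},
\end{equation}
so that $\eta>0$. Moreover, $C_{j-1,k-1}(\lambda;\theta,\xi-1)<0$ for all
$\lambda\geq0$, and even for all $\lambda\in\R$ if $\eta\geq q$.
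\end{lemma}

\begin{proof}
Since $j\geq2$, Proposition \ref{p:xi} gives $\xi-j+1>3q>k-\xi$, which is
\eqref{e:xi}. We use the variable $y=l-H$, which runs through the symmetric
set $\Z-H$. The endpoints $y_1=j-H$ and $y_2=k-H$ satisfy
\[
\eta-3q<y_1<\eta-q,\qquad \eta+q<y_2<\eta+3q,\qquad |y_1|<y_2<H.
\]
Let $p(y)=\binom{n+1}{H+y}$, an even function. Let $g(y)=-\cos\theta(y-\eta)$
for $y_1\leq y\leq y_2$, and $g(y)=0$ otherwise. On $[y_1,y_2]$, $g$ is
negative for $|y-\eta|<q$ and positive for $|y-\eta|>q$. Put
\[
\Phi(\lambda)=\sum_yp(y)g(y)e^{\lambda y},\qquad \Phi_\pm=H\Phi\pm\Phi'.
\]
We have $(H-y)p(y)=(n+1)\binom nl$ and $(H+y)p(y)=(n+1)\binom n{l-1}$. Hence
$\Phi_-(\lambda)$ and $\Phi_+(\lambda)$ are negative multiples of
$C_{j,k}(\lambda;\theta,\xi)$ and $C_{j-1,k-1}(\lambda;\theta,\xi-1)$,
respectively. So $\Phi_-\geq0$ on $\R$, and we have to prove that $\Phi_+>0$
in the stated range.

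\smallskip
{\em Case $\eta\geq q$.} The function $U(y)=\log\frac{H+y}{H-y}$ is odd, and
strictly convex on $[0,H)$. Let $L$ be the affine function which agrees with
$U$ at $\eta\pm q$. On $[0,H)$ the difference $U-L$ is negative between these
two points and positive outside; in particular, $L(0)\leq0$. On
$[-\eta-q,0]$ it is concave, with the values $-2L(0)$ and $-L(0)$ at the
endpoints, and hence non-negative. Since $y_1>\eta-3q\geq-\eta-q$, we obtain
$g\,(e^U-e^L)\geq0$ on $[y_1,y_2]$, with strict inequality at $y_2$. Thus, for
every $\lambda$,
\[
\Phi_+(\lambda)=\sum_y(H-y)p(y)g(y)e^{U(y)+\lambda y}
>e^{L(0)}\,\Phi_-(\lambda+L')\geq0.
\]

\smallskip
{\em Case $0<\eta<q$.} Now $y_1<0$. Fix $\mu\geq0$, and for $y>0$ let
\[
\delta(y)=g(y)e^{\mu y}-g(-y)e^{-\mu y}.
\]
We claim that there is $y^*\in(0,y_2)$ such that $\delta\leq0$ on $(0,y^*)$
and $\delta\geq0$ on $(y^*,\infty)$.

If $0<y<\eta+q$, then $g(y)<0$. Also $g(-y)\geq g(y)$, because
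$\cos\theta(y-\eta)-\cos\theta(y+\eta)=2\sin\theta y\,\sin\theta\eta>0$. So
$\delta(y)\leq0$. If $\eta+q\leq y\leq-y_1$, then $g(y)\geq0$, $g(-y)>0$ and
$\theta(y+\eta)\in(\pi/2,3\pi/2)$. In this range
\[
\frac{g(y)}{g(-y)}=\cos2\theta\eta+\sin2\theta\eta\,\tan\theta(y+\eta)
\]
is non-negative and increasing, so $\delta$ changes sign at most once, from
negative to positive. For all larger $y$ we have
$\delta(y)=g(y)e^{\mu y}\geq0$, and $\delta(y_2)>0$. This proves the claim.

Next, $e^{-H\lambda}\Phi(\lambda)$ has derivative
$-e^{-H\lambda}\Phi_-(\lambda)\leq0$, which has only isolated zeros, and it
tends to $0$ as $\lambda\to+\infty$. Hence $\Phi>0$ on $\R$. Suppose that
$\Phi_+(\lambda_1)\leq0$ for some $\lambda_1\geq0$. Then
$\Phi'(\lambda_1)<0$. As $\Phi(\lambda)\to+\infty$ for $\lambda\to+\infty$,
there is $\lambda_2>\lambda_1$ with $\Phi(\lambda_2)=\Phi(\lambda_1)$. Write
$\lambda_1=\mu-\nu$ and $\lambda_2=\mu+\nu$, where $\mu,\nu>0$. Then
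\[
0=\Phi(\lambda_2)-\Phi(\lambda_1)=2\sum_{y>0}p(y)\delta(y)\sinh\nu y.
\]
Using this identity, the claim, and the fact that $y\coth\nu y$ is strictly
increasing for $y>0$, we find
\[
\begin{split}
\Phi'(\lambda_1)+\Phi'(\lambda_2)
&=2\sum_{y>0}p(y)\delta(y)\,y\cosh\nu y\\
&=2\sum_{y>0}p(y)\delta(y)\sinh\nu y\,
\bigl(y\coth\nu y-y^*\coth\nu y^*\bigr)>0.
\end{split}
\]
Therefore $\Phi'(\lambda_2)>-\Phi'(\lambda_1)\geq H\Phi(\lambda_1)
=H\Phi(\lambda_2)$, which contradicts $\Phi_-(\lambda_2)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:central}]
Exchanging $K$ and $E$ if necessary, we may assume $j+k\geq n$. Suppose that
$j+k\geq n+2$, and keep the notation of Lemma \ref{l:shift}. If $\eta\geq q$,
that lemma contradicts Lemma \ref{l:winding}. So $\eta<q$, and hence $j<H$.

Let $P=P^n_{j-1,k-1}$. By Lemma \ref{l:shift}, the function
\[
\chi(\lambda)=A_P(\lambda+\im\theta)-\theta(\xi-1),\qquad\lambda\geq0,
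\]
is well defined and continuous, and its cosine is negative. By
\eqref{e:limits} it tends to $\theta(k-\xi)>\pi/2$ as $\lambda\to+\infty$.
Consequently
\begin{equation}\label{e:chi}
\chi(0)>\pi/2.
\end{equation}

We now estimate $\chi(0)$ by moving along the unit circle. For $0\leq m<n/2$
the function $R_m(t)=e^{-\im nt/2}P^n_{m,n-m}(e^{\im t})$ is real. It is
positive at $t=0$ and has no zero in $[0,\theta)$, so it is positive there.
Since $n-k+1\leq j-1<n/2$, we have
\[
2\Real\bigl(e^{-\im nt/2}P(e^{\im t})\bigr)=R_{j-1}(t)+R_{n-k+1}(t)>0,
\qquad 0\leq t<\theta.
\]
Thus $\alpha=A_P(\im\theta)-n\theta/2$ satisfies $|\alpha|\leq\pi/2$. If
$j+k=n+2$, then $e^{-\im nt/2}P(e^{\im t})=R_{j-1}(t)$, and so $\alpha=0$. By
\eqref{e:xi},
\[
\chi(0)=\alpha+\theta\Bigl(\frac n2+1-\xi\Bigr)
<\alpha+\frac\theta2\,(n+3-j-k).
\]
The right hand side is at most $\pi/2$ if $j+k\geq n+3$, and it equals
$\theta/2<\pi/2$ if $j+k=n+2$. This contradicts \eqref{e:chi}. Hence
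$j+k\in\{n,n+1\}$.

Now let $n\geq5$. If $j=0$ or $k=n$, then $(j,k)$ is $(0,n)$ or $(1,n)$. The
first pair is excluded because $(1+z)^n$ has only real roots. The non-zero
roots of $P^n_{1,n}(z)=(1+z)^n-1$ have the arguments $\pi/2+m\pi/n$,
$1\leq m<n$, so the second pair gives $\theta=\pi/2+\pi/n$. By Proposition
\ref{p:xi}~i) we have $(n-1)\theta<3\pi$, which forces $n=5$ and
$\theta=7\pi/10$. But $P^5_{1,4}(z)=5z(z+1)(z^2+z+1)$ has a root of argument
$2\pi/3<7\pi/10$. Therefore $0<j<k<n$. Parts i) and ii) of Proposition
\ref{p:xi} now give $(k-j)\theta<3\pi<(k-j+2)\theta$, which is
\eqref{e:length}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cone}]
Boundary-pairs exist by Theorem \ref{t:known}, and every $Q^n_M$ is a Steiner
polynomial. The polynomials $Q^n_1$, $Q^n_2$ and $Q^n_{n+1}$ have only real
roots. So the first two assertions follow from Theorems \ref{t:binomial} and
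\ref{t:central}. For $n\geq5$, \eqref{e:length} leaves at most two consecutive
values of $M$. Finally, $\W_l(K;E)$ equals $c\rho^l$ for $j\leq l\leq k$ and
vanishes otherwise. Since $0<j<k<n$, inequality \eqref{e:AF} is strict exactly
for $l=j$ and $l=k$.
\end{proof}

\section{The cones in high dimensions}\label{s:high}

Let $T=3\pi/2$ and
\[
I_r(\beta)=\int_0^Tu^re^{-\beta u^2}\cos u\,du,\qquad
J_r(\beta)=\int_0^Tu^re^{-\beta u^2}\sin u\,du.
\]
The function $e^{\beta\pi^2/4}I_0(\beta)$ has positive derivative, because
$(\pi^2/4-u^2)\cos u\geq0$ on $[0,T]$. It equals $-1$ at $\beta=0$ and is
positive for large $\beta$. So $I_0$ has a unique positive zero $\beta_0$, and
$\tau=\sqrt{2/\beta_0}$ in \eqref{e:tau} is well defined. Integration by parts
gives
\[
2\beta J_r=T^{r-1}e^{-\beta T^2}+(r-1)J_{r-2}+I_{r-1},\qquad
2\beta I_{r+1}=rI_{r-1}-J_r
\]
for $r=1,3$, where the middle term is absent if $r=1$. With
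$e_0=e^{-\beta_0T^2}$ we obtain
\begin{equation}\label{e:moments}
I_0'(\beta_0)=-I_2(\beta_0)=\frac{e_0}{4\beta_0^2},\qquad
I_4(\beta_0)=-\frac{e_0}{4\beta_0^2}
\Bigl(T^2+\frac5{2\beta_0}-\frac1{4\beta_0^2}\Bigr).
\end{equation}

\begin{lemma}\label{l:sum}
Let $n$ be large, $N=n+1$, and let $t\sqrt n$ range over a fixed compact
subset of $(0,\infty)$. Let $|\xi-n/2|\leq1$, and let $j,k$ be integers such
that
\[
\mu_1=\xi-j+\frac12-\frac Tt,\qquad\mu_2=k-\xi+\frac12-\frac Tt
\]
lie in $[-1,1]$. Put $\beta=2/(Nt^2)$,
\[
\omega(x)=\exp\Bigl(-\frac{2x^2}{N}-\frac{4x^4}{3N^3}\Bigr),\qquad
S=\frac t2\sum_{l=j}^k\omega(l-\xi)\cos t(l-\xi).
\]
Then there are $b>0$ and $\lambda_0\in\R$ such that
\begin{equation}\label{e:local}
\binom nle^{\lambda_0l}=b\,\omega(l-\xi)\bigl(1+O(n^{-3/2})\bigr),
\qquad j\leq l\leq k.
\end{equation}
Moreover, $S=I_0(\beta)+O(1/n)$, and if $\beta=\beta_0+O(1/n)$, then
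\begin{equation}\label{e:S}
S=\frac{e_0}{4\beta_0N}\Bigl(\frac{\tau^2}{t^2}-n-\kappa
+2\mu_1^2+2\mu_2^2+O(n^{-1/2})\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi(x)=\log\binom n{\xi+x}$, defined via the Gamma function, and
$y=\xi+x-n/2$. Since $(\log\Gamma)''(v+\frac12)=1/v+O(v^{-3})$, we have for
$x=O(\sqrt n)$ that
\[
\varphi''(x)=-\frac1{N/2+y}-\frac1{N/2-y}+O(n^{-3})
=-\frac4N-\frac{16x^2}{N^3}+O(n^{-5/2}).
\]
Integrating twice gives \eqref{e:local}, with $\lambda_0=-\varphi'(0)$.

Let $\phi(u)=\omega(u/t)\cos u=\exp\bigl(-\beta u^2-\beta^2u^4/(3N)\bigr)\cos u$.
The points $t(l-\xi)$ are the midpoints of intervals of length $t$ which tile
$[u_1,u_2]=[-T-\mu_1t,T+\mu_2t]$. By the Euler-Maclaurin formula,
\[
2S=\int_{u_1}^{u_2}\phi(u)\,du
-\frac{t^2}{24}\bigl(\phi'(u_2)-\phi'(u_1)\bigr)+O(t^4).
\]
Since $\phi$ is even, $\phi(T)=0$ and $\phi'(T)=e^{-\beta T^2}+O(1/n)$, this
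becomes
\[
S=I_0(\beta)-\frac{\beta^2}{3N}I_4(\beta)
+e^{-\beta T^2}t^2\Bigl(\frac{\mu_1^2+\mu_2^2}4-\frac1{24}\Bigr)+O(n^{-3/2}).
\]
In particular, $S=I_0(\beta)+O(1/n)$. Now let $\beta=\beta_0+O(1/n)$. We use
\eqref{e:moments}, $t^2=2/(N\beta)$ and
$N(\beta-\beta_0)/\beta_0=\tau^2/t^2-N$. Up to errors $O(n^{-2})$, the three
main terms equal $e_0/(4\beta_0N)$ times
\[
\frac{\tau^2}{t^2}-n-1,\qquad
\frac{\beta_0T^2}3+\frac56-\frac1{12\beta_0},\qquad
2\mu_1^2+2\mu_2^2-\frac13,
\]
respectively. As $\kappa=\frac12+\frac1{12\beta_0}-\frac{\beta_0T^2}3$, we get
\eqref{e:S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:asymptotic}]
We first bound $\theta$ from above. Let $D$ be a large constant, let $n$ be
large with $n\geq D^2$, and define $t>0$ by
\[
\frac{\tau^2}{t^2}=n+\kappa-d_n^2-\frac D{\sqrt n}.
\]
Then $\tau^2/t^2=n+O(1)$ and $3\pi/t=x_n+O(n^{-1/2})$; here and in the rest of
this step the implied constants do not depend on $D$. Let $M$ be an integer
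nearest to $x_n$, let $P^n_{j,k}=Q^n_M$, and put $\xi=(j+k)/2$. In Lemma
\ref{l:sum} we have $\mu_1=\mu_2=(M-3\pi/t)/2$, so
$2\mu_1^2+2\mu_2^2=d_n^2+O(n^{-1/2})$, and \eqref{e:S} gives
\[
S=\frac{e_0}{4\beta_0N\sqrt n}\bigl(-D+O(1)\bigr).
\]
Let $\varepsilon=O(n^{-3/2})$ bound the relative error in \eqref{e:local}, and
put $h(x)=\omega(x)(\cos tx+\varepsilon|\cos tx|)$. The numbers $x=l-\xi$,
$j\leq l\leq k$, form a symmetric set with $t|x|<T$. On this set $h(x)\geq0$
if $t|x|\leq\pi/2$, and $h(x)\leq0$ otherwise. Moreover,
$\frac t2\sum_xh(x)=S+O(n^{-3/2})$ is negative once $D$ is large enough.
Hence, for every $\lambda\in\R$,
\[
C_{j,k}(\lambda_0+\lambda;t,\xi)\leq be^{\lambda\xi}\sum_xh(x)\cosh\lambda x
\leq be^{\lambda\xi}\cosh\Bigl(\frac{\lambda\pi}{2t}\Bigr)\sum_xh(x)<0.
\]
Lemma \ref{l:winding} implies $t>\theta$, that is,
\begin{equation}\label{e:lower}
\frac{\tau^2}{\theta^2}\geq n+\kappa-d_n^2-O(n^{-1/2}).
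\end{equation}

For the opposite bound, let $j,k,\xi$ belong to any boundary-pair, as in
Proposition \ref{p:xi}, and now let $M=k-j+1$. Since $0<j<k<n$, parts i) and
ii) of that proposition say that $|\mu_1|,|\mu_2|<1/2$ for $t=\theta$.
Together with $|j+k-n|\leq1$, this gives $|\xi-n/2|<1$. The indices
$j,\dots,k$ are $M$ integers closest to $n/2$. So the mean of $(l-n/2)^2$ over
them, with weights $\binom nl$, is at most the variance $n/4$ of the full
binomial distribution. From $C_{j,k}(0;\theta,\xi)\leq0$ and
\[
\cos\theta(l-\xi)\geq1-\theta^2\bigl((l-n/2)^2+1\bigr)
\]
we get $\theta^2(n/4+1)\geq1$. In view of \eqref{e:lower}, Lemma \ref{l:sum}
therefore applies with $t=\theta$.

By \eqref{e:local} and $C_{j,k}(\lambda_0;\theta,\xi)\leq0$ we have
$S\leq O(n^{-3/2})$. Thus $I_0(\beta)\leq O(1/n)$, and since
$e^{\beta\pi^2/4}I_0(\beta)$ has positive derivative,
$\beta\leq\beta_0+O(1/n)$. The reverse estimate follows from \eqref{e:lower}.
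So \eqref{e:S} holds, and $3\pi/\theta=x_n+O(n^{-1/2})$. As
\[
2\mu_1^2+2\mu_2^2\geq(\mu_1+\mu_2)^2=\Bigl(M-\frac{3\pi}\theta\Bigr)^2
=(M-x_n)^2+O(n^{-1/2}),
\]
we conclude that
\begin{equation}\label{e:upper}
\frac{\tau^2}{\theta^2}\leq n+\kappa-(M-x_n)^2+O(n^{-1/2}).
\end{equation}
Since $|M-x_n|\geq d_n$, inequalities \eqref{e:lower} and \eqref{e:upper} give
the asserted expansion. They also give $(M-x_n)^2\leq d_n^2+O(n^{-1/2})$, and
hence $|M-x_n|\leq\frac12+O(n^{-1/2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} P. Br\"and\'en and J. Huh, Lorentzian polynomials,
{\em Ann. of Math.} {\bf 192} (2020), 821--891.

\bibitem{FG} M. Fradelizi and O. Gu\'edon, A generalized localization theorem
and geometric inequalities for convex bodies, {\em Adv. Math.} {\bf 204}
(2006), 509--529.

\bibitem{HHC} M. Henk and M. A. Hern\'andez Cifre, On the location of roots of
Steiner polynomials, {\em Bull. Braz. Math. Soc.} {\bf 42} (2011), 153--170.

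\bibitem{HHS} M. Henk, M. A. Hern\'andez Cifre and E. Saor\'in, Steiner
polynomials via ultra-logconcave sequences, arXiv:1112.4741.

\bibitem{HTY} M. A. Hern\'andez Cifre, M. T\'arraga and J. Yepes Nicol\'as, On
the roots of polynomials with log-convex coefficients, {\em Canad. J. Math.},
published online 2022.

\bibitem{JMNS} J. Jakimiuk, D. Murawski, P. Nayar and S. S{\l}obodianiuk,
Log-concavity and discrete degrees of freedom, arXiv:2205.04069.

\bibitem{JN} S. Janson and T. S. Norfolk, Zeros of sections of the binomial
expansion, arXiv:0903.3866.

\bibitem{MM} A. Marsiglietti and J. Melbourne, Geometric and functional
inequalities for log-concave probability sequences, arXiv:2004.12005.

\bibitem{O} I. V. Ostrovskii, On a problem of A. Eremenko, {\em Comput.
Methods Funct. Theory} {\bf 4} (2004), 275--282.

\bibitem{Sch} R. Schneider, {\em Convex Bodies: The Brunn-Minkowski Theory},
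Cambridge University Press, Cambridge, 1993.

\bibitem{She} G. C. Shephard, Inequalities between mixed volumes of convex
sets, {\em Mathematika} {\bf 7} (1960), 125--138.

\end{thebibliography}

\end{document}
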